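\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Fractional Repetition Capacity\\ of Large Distributed Storage Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two problems left open by El Rouayheb and Ramchandran when they introduced \emph{Fractional Repetition} (FR) codes: the existence of the codes and the value of the FR capacity. The repetition degree $\rho$ is arbitrary but fixed, and the number $n$ of nodes is large. We show that universally good codes exist for \emph{every} repair degree $d$ allowed by the counting conditions $\rho\mid nd$ and $(\rho-1)d\le n-1$.

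We then compute the capacity exactly when $d$ is proportional to $n$. If a user contacts $k$ nodes, it equals $kd-t_r(k)$, where $t_r(k)$ is the Tur\'an number and $r=\max\{\rho,\lceil n/(n-(\rho-1)d)\rceil\}$. For fixed $k$ and $\rho\mid n$, this holds for all but $o(n)$ of the allowed values of $d$. For $\rho\nmid n$ it holds in the same sense outside one interval, which we also settle when $\rho=2$. The formula persists for $k$ up to order $\log n$, and this order is best possible.
\end{abstract}

\section{Introduction}

A distributed storage system (DSS) keeps a file on $n$ unreliable nodes, so that any $k$ of them suffice to read it and a lost node can be rebuilt from $d$ others. Suppose that a new node downloads one packet from each helper and stores all that it downloads. If any $d$ nodes must be able to act as helpers, the largest possible file has
\begin{equation}\label{eq:MBR}
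C_{MBR}=kd-\binom k2
\end{equation}
packets \cite{Dim}. Extending a code of Rashmi et al.\ \cite{Ras}, El Rouayheb and Ramchandran \cite{ER} proposed \emph{Fractional Repetition} (FR) codes. Here the helpers are listed in a table, each packet is stored $\rho$ times, and repair is plain copying. They called a code \emph{universally good} if it achieves \eqref{eq:MBR} for all $k\le d$. They built such codes for $\rho=2$ and, when $\rho>2$, for the parameters of Steiner systems. They also gave two upper bounds on the largest achievable file size, the \emph{FR capacity} $C_{FR}$. They asked for codes with other parameters and for an expression for $C_{FR}$.

Many further families of codes have since been derived from designs and finite geometries, see for example \cite{KG,OR}. Universally good codes are the same objects as combinatorial configurations. They are known to exist, subject to the counting conditions, when $\rho=3$ \cite{Gro} and when $n$ is large in terms of both $\rho$ and $d$ (see \cite{AE}). For large $n$, resolvable Steiner systems cover $n\equiv\rho \bmod \rho(\rho-1)$ (see \cite{FR}), and the decomposition theorem of \cite{BKLO} covers $d$ close to its maximum.

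The closest work on the capacity is that of Silberstein and Etzion \cite{SE}. They showed that the recursive bound of \cite{ER} is attained by Tur\'an graphs, where $\rho=2$ and $d=(1-1/r)n$. Under further conditions it is also attained by graphs of large girth, transversal designs and generalized polygons. Zhu, Shum and Li \cite{ZSL} added a dual bound, and showed that $t$-designs are optimal when the user sees nearly all packets. For $d$ proportional to $n$ and small $k$, these results give the capacity at isolated values of $d/n$.

In this work we fix any $\rho\ge2$ and let $n$ be large. We first show that the counting conditions are sufficient for a universally good code, with a threshold on $n$ that does not depend on $d$ (Theorem~\ref{th:exist}). Our main result (Theorem~\ref{th:main} and Corollary~\ref{cor:formula}) is the formula
\begin{equation}\label{eq:main}
\begin{gathered}
C_{FR}(k,\rho)=kd-t_r(k),\\
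r=\max\Big\{\rho,\Big\lceil \frac{n}{n-(\rho-1)d}\Big\rceil\Big\},
\end{gathered}
\end{equation}
where $t_r(k)$ is the largest number of edges in an $r$-partite graph on $k$ vertices. For fixed $k$ and $\rho\mid n$, it holds for all but $o(n)$ values of $d\le (n-1)/(\rho-1)$. When $\rho\nmid n$ we also exclude $n/(\rho+1)<d<n/\rho$. For $\rho=2$ we find the capacity in this interval as well (Theorem~\ref{th:odd}), and \eqref{eq:main} can indeed fail there.

Both directions of \eqref{eq:main} go beyond \cite{ER,SE}. The codes gain about $k^2/(2r)$ packets over \eqref{eq:MBR}, and they exist without the congruence conditions that designs impose on $n$. The converse can be far stronger than the recursive bound. For instance, it shows that if $k\le\rho$ and $d\ge\varepsilon n$, then no large FR code exceeds $C_{MBR}$, however small the constant $\varepsilon>0$ is.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:ex} gives two examples. Section~\ref{sec:two} contains the codes that are particular to $\rho=2$, and Section~\ref{sec:gen} the general constructions. Section~\ref{sec:cap} proves the converse and derives the capacity. Section~\ref{sec:con} lists the cases that remain open.

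\section{Motivation and Model}\label{sec:model}

We use the model of \cite{ER}, with $\rho\le n$ and $d<n$. An outer MDS code turns the file into $\theta$ packets, and an FR code places them on the nodes $[n]=\{1,\dots,n\}$.

\begin{definition}[FR Codes and Capacity \cite{ER}]
An FR code $\mathcal C$ with repetition degree $\rho$ consists of $d$-subsets $V_1,\dots,V_n$ of $[\theta]$ that cover every element exactly $\rho$ times. Thus $\theta\rho=nd$. Its rate is
$$R_{\mathcal C}(k)=\min_{|S|=k}\Big|\bigcup_{v\in S}V_v\Big|.$$
The capacity $C_{FR}(k,\rho)$ is the maximum of $R_{\mathcal C}(k)$ over all such codes with the given $n$ and $d$.
\end{definition}

We describe a packet by its \emph{block}, the set of $\rho$ nodes that store it. A \emph{block system} is any multiset of $\rho$-sets of nodes, and the \emph{degree} of a node is the number of blocks containing it. An FR code is then a block system with all degrees equal to $d$.

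Let $m(u,v)$ be the number of blocks containing the distinct nodes $u$ and $v$. Let $m(S)$ be the sum of $m(u,v)$ over the pairs in $S$. The \emph{repair graph} joins $u$ to $v$ when $m(u,v)\ge1$. The system is \emph{linear} if $m(u,v)\le1$ for all pairs.

\begin{definition}[Loss]
The loss of a set $S$ of nodes is
$$\ell(S)=d|S|-\Big|\bigcup_{v\in S}V_v\Big|=\sum_{B}(|B\cap S|-1)^+,$$
where $B$ runs over the blocks. We put $L(k)=\max_{|S|=k}\ell(S)$, so that $R_{\mathcal C}(k)=kd-L(k)$.
\end{definition}

The loss is monotone in $S$, and $\ell(S)\le m(S)$. Equality holds if $S$ is \emph{free}, by which we mean that no block has three nodes in $S$. Taking $|S|=2$, we see that a code is universally good exactly when it is linear. This requires
\begin{equation}\label{eq:adm}
\rho\mid nd\quad\text{and}\quad(\rho-1)d\le n-1,
\end{equation}
and we call such pairs $(n,d)$ \emph{admissible}. Note that the maximum defining $C_{FR}$ also includes nonlinear codes. Tur\'an's theorem gives our design criterion.

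\begin{proposition}\label{prop:turan}
A linear FR code whose repair graph contains no $K_{r+1}$ has $R_{\mathcal C}(k)\ge kd-t_r(k)$ for all $k$.
\end{proposition}

We write
$$d_r=\Big(1-\frac1r\Big)\frac n{\rho-1}.$$
Then $d_\rho=n/\rho$, and the $r$ in \eqref{eq:main} is the least $r\ge\rho$ with $d\le d_r$.

\section{Examples}\label{sec:ex}

The recursive bound of \cite{ER} can be written as $C_{FR}(k,\rho)\le g(k)=kd-L_k$, where
\begin{equation}\label{eq:rec}
L_1=0,\qquad L_{i+1}=L_i+\Big\lceil\frac{i(\rho-1)d-\rho L_i}{n-i}\Big\rceil .
\end{equation}
The following examples compare it with \eqref{eq:main}.

\begin{example}
Let $\rho=3$, let $n=3N$ with $N$ odd, and let $d\le N$. On the nodes $\{0,1,2\}\times\mathbb Z_N$ take the blocks
$$\{(0,x),(1,x+t),(2,x+2t)\},\quad x\in\mathbb Z_N,\ 0\le t<d.$$
This standard system is linear and its repair graph is tripartite. Hence $R_{\mathcal C}(10)\ge10d-33$, while $C_{MBR}=10d-45$. For $d\approx n/20$ and large $n$, \eqref{eq:rec} leaves room for a rate of $10d-9$. Theorem~\ref{th:main} shows that $10d-33$ is the best possible.
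\end{example}

\begin{example}
Keep $\rho=3$ and $k=10$. Table~\ref{tab} gives the capacity at four values of $d/n$, for all large $n$ with $3\mid nd$. The recursive bound is not attained at any of them. The code of the previous example is unavailable in the last two columns, and whenever $3\nmid n$. These cases are covered by Constructions~\ref{con:part} and~\ref{con:extra}.
\end{example}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
$d/n\to$ & $0.05$ & $0.21$ & $0.34$ & $0.38$\\ \hline\hline
$10d-C_{MBR}$ & 45 & 45 & 45 & 45\\ \hline
$10d-C_{FR}$ (Theorem~\ref{th:main}) & 33 & 33 & 37 & 40\\ \hline
$10d-g(10)$ & 9 & 23 & 36 & 39\\ \hline
\end{tabular}
\medskip
\caption{The capacity for $\rho=3$, $k=10$ and large $n$.}\label{tab}
\end{table}

\section{Fractional Repetition Codes with $\rho=2$}\label{sec:two}

For $\rho=2$ a linear code is a $d$-regular graph. The results of Section~\ref{sec:gen} apply to this case too, so here we treat only odd $n$ and even $d<n/2$. No regular bipartite graph has these parameters.

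For odd $n$ there is a triangle-free regular graph of degree $2\lfloor n/5\rfloor$ \cite{CJK}, see also \cite{CT}. By Petersen's theorem, a regular graph of even degree splits into $2$-factors. Keeping $d/2$ of them and applying Proposition~\ref{prop:turan}, we get the following.

\begin{lemma}\label{lem:c5}
For odd $n$ and even $d\le2n/5$, some linear code has rate at least $kd-\lfloor k^2/4\rfloor$ for all $k$.
\end{lemma}

For larger $d$ we use a graph that appears in \cite{CJK} for $d$ close to $n/2$.

\begin{construction}\label{con:match}
Let $n=2N+1$ and let $d\le N$ be even.
\begin{enumerate}
\item Take nodes $x_0,\dots,x_N$ and $y_0,\dots,y_{N-1}$.
\item For $0\le i<dN$, join $y_{\lfloor i/d\rfloor}$ to $x_{i\bmod(N+1)}$.
\item Exactly $d$ of the nodes $x_i$ now have degree $d-1$, and all other nodes have degree $d$. Add a perfect matching on these $d$ nodes.
\end{enumerate}
\end{construction}

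A $k$-set containing $j$ of the nodes $x_i$ spans at most $j(k-j)+\lfloor j/2\rfloor$ edges. This proves the next lemma.

\begin{lemma}\label{lem:match}
The codes of Construction~\ref{con:match} have rate at least $kd-\tau(k)$, where
$$\tau(k)=\max_{0\le j\le k}\big(j(k-j)+\lfloor j/2\rfloor\big).$$
\end{lemma}

\section{Fractional Repetition Codes with $\rho\ge2$}\label{sec:gen}

Our general codes have two layers. Nodes are given positions on a line. An algebraic layer supplies all but a bounded number of the packets of each node, and it uses only pairs of distant nodes. A second layer, on nearby nodes, makes the degrees exact.

\subsection{Designs on Graphs}

\begin{definition}[Design on a Graph]
A \emph{design of index $\lambda\ge1$} on a graph $F$ is a multiset of $\rho$-cliques that covers every edge exactly $\lambda$ times. The \emph{blow-up} $F(a)$ is obtained by replacing each vertex with $a$ independent copies and each edge with $K_{a,a}$.
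\end{definition}

The next lemma is Wilson's block spreading method, see \cite{Moh}. We give the proof because we need it for an arbitrary $F$.

\begin{lemma}\label{lem:spread}
If $F$ has a design, then some $F(a)$ has a design of index $1$.
\end{lemma}
\begin{proof}
Let $p$ be a prime dividing the index $\lambda$. By induction it suffices to obtain index $\lambda/p$ on a blow-up. Let $F$ have vertex set $[v]$. Take a finite field $\mathbb F=\mathbb F_p(\omega)$ of degree greater than $v^2$ over $\mathbb F_p$, with trace $\Tr$, and put $\delta_{ij}=\omega^j-\omega^i$.

For fixed $j$, the elements $1/\delta_{ij}$ with $i<j$ are linearly independent over $\mathbb F_p$. Indeed, the rational functions $1/(X^j-X^i)$ have poles of different orders at $0$. A nontrivial combination of them therefore has a nonzero numerator of degree less than $v^2$, which cannot vanish at $\omega$.

For each edge $ij$, assign values $c_B(ij)\in\mathbb F_p$ to the $\lambda$ cliques $B$ covering it, using each value $\lambda/p$ times. For each $B$, independence allows us to choose $z_j\in\mathbb F$ for $j\in B$, in increasing order of $j$, so that
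$$\Tr\big((z_j-z_i)/\delta_{ij}\big)=c_B(ij)\quad\text{for all }i<j\text{ in }B.$$
Replace $B$ with the cliques $\{(i,x+\omega^iy+z_i):i\in B\}$, where $x,y\in\mathbb F$ and $\Tr y=0$. For $i<j$ in $B$, a pair $(i,\xi),(j,\xi')$ lies in exactly one of them if $\Tr((\xi'-\xi)/\delta_{ij})=c_B(ij)$, and in none otherwise. The new index is $\lambda/p$.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $F$ be a $\Delta$-regular graph with a design, where $\Delta\ge1$. Take $a$ from Lemma~\ref{lem:spread} and put $e_0=a\Delta/(\rho-1)$. Let $K\ge1$ be an integer, let $q\equiv1\bmod\rho!$, and let $e$ be a multiple of $e_0$ with
\begin{equation}\label{eq:e}
0\le e\le e_0\big(q-\rho(2K+1)\big).
\end{equation}
Then there is a linear block system on $V(F)\times\{0,\dots,aq-1\}$ with all degrees $e$, in which $(u,y)$ and $(u',y')$ share a block only if $uu'\in E(F)$ and $|y-y'|>K$.
\end{lemma}
\begin{proof}
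In a design of index $1$ on $F(a)$, each vertex lies in $e_0$ cliques. The numbers $1,\dots,\rho-1$ are invertible modulo $q$. By \eqref{eq:e} we can choose a set $T\subset\mathbb Z_q$ of size $e/e_0$ such that $jt\notin\{-K,\dots,K\}$ for all $t\in T$ and $1\le j<\rho$.

Replace each clique $\{p_1,\dots,p_\rho\}$ with the blocks
$$\{(p_i,x+it):i\in[\rho]\},\quad x\in\mathbb Z_q,\ t\in T.$$
All degrees equal $e$. Two nodes of a block determine the clique, then $t$, then $x$, so the system is linear.

If $p$ is copy number $z\in\{0,\dots,a-1\}$ of $u$ and $0\le x<q$, rename $(p,x)$ as $(u,ax+z)$. The values of $x$ in a block differ by at least $K+1$. The new positions therefore differ by at least $a(K+1)-(a-1)>K$.
\end{proof}

The second layer is made linear by a standard switching argument.

\begin{lemma}\label{lem:switch}
Consider a block system with all degrees between $1$ and $D$, and a graph $Z$ on its nodes with maximum degree at most $D$. Suppose that the nodes are partitioned into \emph{cells} of size greater than $(\rho D+1)^2$. Then the blocks can be modified so that the system is linear and no block contains an edge of $Z$. The degrees, and the number of nodes that each block has in each cell, are preserved.
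\end{lemma}
\begin{proof}
Among the systems with the given degrees and cell intersections, take one that minimizes
$$\Phi=\sum_{\{u,v\}}\big(m(u,v)+\mathbf 1_{uv\in Z}-1\big)^+.$$
Suppose that a pair $u,u'$ contributes to $\Phi$, and let $B$ be a block containing it. The union of $Z$ and the repair graph has maximum degree at most $\rho D$. So the cell of $u$ contains a node $v$ at distance at least $3$ from $u$ in this union. Take a block $B'\ni v$, which is disjoint from $B$, and exchange $u$ and $v$ between the two blocks. The new pairs are distinct and were nonadjacent in the union, so they contribute nothing. Since $m(u,u')$ drops, $\Phi$ decreases, a contradiction.
\end{proof}

\subsection{Code Constructions}

Throughout this subsection $\rho\mid nd$. The constant $C$ depends only on $\rho$ and $r$, and is chosen sufficiently large after all other constants. The \emph{demand} of a node is $d$ minus its current degree.

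Resolvable group divisible designs \cite{DLL} give codes with an $r$-partite repair graph when $n$ lies in suitable residue classes. The first construction needs no such restriction.

\begin{construction}\label{con:part}
Let $r>\rho$ and $C\le d\le d_r-C$. The $\rho$-subsets of $F=K_r$ form a design. Take the corresponding $a$ and $e_0$, and put $s_0=ra\rho!$. Since $r>\rho$, we can choose an integer $b\ge3$, put $D=b+e_0+s_0$, and choose an integer $w>s_0+(\rho D+1)^2$, so that
\begin{equation}\label{eq:w}
\rho wD\le r(w-s_0)(b-2).
\end{equation}
\begin{enumerate}
\item Let $q\equiv1\bmod\rho!$ be least with $raq\ge n$. Let $e$ be the multiple of $e_0$ with $b\le d-e<b+e_0$. Take the system of Lemma~\ref{lem:layer} with $K=4w$. Delete any $raq-n$ nodes, together with the blocks containing them.
\item Cut the positions into consecutive \emph{windows} of lengths between $w$ and $2w$. A cell consists of the nodes $(i,y)$ with a given $i\in[r]$ and with $y$ in a given window.
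\item Visit the windows other than the last from left to right. If the total demand of a window is congruent to $t\in[\rho-1]$ modulo $\rho$, add a block with $t$ nodes in this window and $\rho-t$ in the next, all with different first coordinates.
\item For each window, write its total demand as $\rho N$. List its nodes cell by cell, repeating each node consecutively as often as its demand. Write this list down the columns of an $N\times\rho$ array, and add the rows as blocks.
\item Apply Lemma~\ref{lem:switch}, with $Z$ empty, to the blocks added in Steps 3 and 4.
\end{enumerate}
\end{construction}

We check the steps in order. Since $e_0q\ge d_r\ge d+C$, condition \eqref{eq:e} holds. Fewer than $s_0$ nodes are deleted, so by linearity every demand after Step 1 lies in $[b,D]$.

The total demand of the system is always $nd$ minus a multiple of $\rho$. After Step 3 the demand of every window, including the last, is therefore divisible by $\rho$. That step uses each node at most twice.

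In a window of length $w'\ge w$, a cell has demand at most $w'D$, while $\rho N\ge r(w'-s_0)(b-2)$. By \eqref{eq:w}, a cell occupies at most $N$ consecutive entries of the list. Thus each row meets $\rho$ different cells.

After Step 5 the added blocks form a linear system. The nodes of such a block have different first coordinates, and their positions differ by less than $K$. These blocks therefore share no pair with the blocks of Step 1. We obtain the following lemma.

\begin{lemma}\label{lem:part}
Construction~\ref{con:part} gives a linear FR code with an $r$-partite repair graph.
\end{lemma}

For $r=\rho$, a $\rho$-partite repair graph forces equal parts, and so $\rho\mid n$. The next construction avoids $K_{\rho+1}$ for every $n$. It attaches a few extra nodes whose neighborhoods are $(\rho-1)$-partite.

\begin{construction}\label{con:extra}
Let $C\le d\le n/(\rho+1)-C$. Let $F$ be the graph on $\mathbb Z_\rho\times[\rho+1]$ in which vertices are adjacent when they differ in both coordinates. By symmetry its $\rho$-cliques form a design. Take the corresponding $a$, so that $e_0=a\rho$. Put $s_0=\rho(\rho+1)a\rho!$ and $D=\rho(s_0+e_0)$, and fix a prime $w>(\rho D+1)^2$.
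\begin{enumerate}
\item Let $q\equiv1\bmod\rho!$ be greatest with $\rho(\rho+1)aq\le n$. Let $e$ be the multiple of $e_0$ for which $b=d-e$ satisfies $s_0<b\le s_0+e_0$. Take the system of Lemma~\ref{lem:layer} with $K=2w$. Call its nodes $(i,\alpha,y)$ \emph{ordinary}, and call $\alpha$ the \emph{label}. Add $s=n-\rho(\rho+1)aq<s_0$ \emph{extra} nodes $v=1,\dots,s$.
\item Cut the positions into windows of length $w$, except for a last window of length in $[w,2w)$. A cell is given by $(i,\alpha)$ and a window. In each window but the last, identify the positions with $\mathbb Z_w$. For $z\in\mathbb Z_w$ and $j\in\mathbb Z_\rho$, put
$$P(v,z,j)=\{(j+\alpha,\alpha,z+\alpha v):\alpha\in[\rho-1]\}.$$
\item For each $v$, select $\lfloor d/\rho\rfloor$ different groups $\{P(v,z,j):j\in\mathbb Z_\rho\}$ from the windows other than the first and last. Also select $d\bmod\rho$ sets $P(v,0,j)$ in the first window, letting $j$ run cyclically through $\mathbb Z_\rho$ and continuing from one $v$ to the next. For every selected set $P$, add the block $\{v\}\cup P$.
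\item In a window of length $w'$, each $j$ has now been used equally often, say $f$ times. The $\rho+1$ diagonals
$$\{(i,\alpha+i):0\le i<\rho\},\quad\alpha\in[\rho+1],$$
with labels read modulo $\rho+1$, partition its cells. Form $bw'-f$ blocks on each diagonal, $f$ blocks on the cells with label $\rho$, and $f$ blocks on the cells with label $\rho+1$. Each block takes one node from each of its $\rho$ cells, and each node is used as often as its demand.
\item Apply Lemma~\ref{lem:switch} to the blocks of Step 4, where $Z$ consists of the pairs inside the selected sets $P$.
\end{enumerate}
\end{construction}

We have $a\rho q>(n-s_0)/(\rho+1)\ge d+C-s_0$. This gives \eqref{eq:e}. It also gives $aq-3w\ge d/\rho$, so Step 3 has enough groups. Since $\rho$ divides both $nd$ and $n-s$, it divides $sd$. Hence the values of $j$ are used equally often in the first window too.

As $j$ runs over $\mathbb Z_\rho$, the sets $P(\cdot,\cdot,j)$ meet each cell with label in $[\rho-1]$ once. After Step 3 these cells have demand $bw'-f$, and the other cells have demand $bw'$. These are exactly the amounts used in Step 4.

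For fixed $v$ the sets $P(v,z,j)$ are disjoint. So every ordinary node has demand in $[b-s,b]\subset[1,D]$ after Step 3, and $Z$ has maximum degree at most $\rho s\le D$. This justifies Step 5. If sets with $v\ne v'$ shared two nodes, with labels $\alpha\ne\alpha'$, the prime $w$ would divide $(\alpha-\alpha')(v-v')$, which is impossible. Every pair of ordinary nodes used after Step 1 lies in one window, so it was not used in Step 1. The code is therefore linear.

Adjacent ordinary nodes have different first coordinates, so they contain no $K_{\rho+1}$. The neighbors of an extra node are ordinary and have labels in $[\rho-1]$. Two adjacent nodes with such labels always have different labels. Hence no extra node lies in a $K_{\rho+1}$, and we have proved the next lemma.

\begin{lemma}\label{lem:extra}
Construction~\ref{con:extra} gives a linear FR code whose repair graph contains no $K_{\rho+1}$.
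\end{lemma}

\begin{theorem}\label{th:codes}
For $r\ge\rho\ge2$ there is a constant $C$ with the following property. If $\rho\mid nd$ and $d\ge C$, then there is a universally good code with $R_{\mathcal C}(k)\ge kd-t_r(k)$ for all $k\le n$, in each of these cases:
\begin{enumerate}
\item[(a)] $r>\rho$ and $d\le d_r-C$;
\item[(b)] $r=\rho$ and $d\le n/(\rho+1)-C$;
\item[(c)] $r=\rho$, $\rho\mid n$ and $d\le n/\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Proposition~\ref{prop:turan}. Lemmas~\ref{lem:part} and~\ref{lem:extra} give (a) and (b). Case (c) is classical. For every large $N$ there are $\rho-1$ mutually orthogonal Latin squares of order $N$ \cite{CES}. Equivalently, $K_\rho(N)$ has a design of index $1$ that splits into $N$ partitions of the vertex set. Take $N=n/\rho$ and keep $d$ of these partitions.
\end{proof}

The limit in (a) is optimal up to the value of $C$. Indeed, for admissible $d\ge d_r+2r$, the ceiling in \eqref{eq:rec} equals $i$ for $i=1,\dots,r$. This gives $L_{r+1}=\binom{r+1}2>t_r(r+1)$.

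\begin{theorem}\label{th:exist}
For every $\rho\ge2$ there is an $n_0$ such that, for all $n\ge n_0$ and all $d\ge1$, a universally good FR code exists if and only if $(n,d)$ is admissible.
\end{theorem}
\begin{proof}
Necessity is \eqref{eq:adm}. By \cite{BKLO}, there is an $\varepsilon=\varepsilon(\rho)>0$ such that every large $n$-vertex graph of minimum degree at least $(1-\varepsilon)n$ has a design of index $1$, provided that $\rho-1$ divides all degrees and $\binom\rho2$ divides the number of edges. Fix $r>\max\{\rho,2/\varepsilon\}$. Theorem~\ref{th:codes}(a) covers $C\le d\le d_r-C$.

If $d>d_r-C$, then $(\rho-1)d\ge(1-\varepsilon)n$ for large $n$. A $(\rho-1)d$-regular graph on $[n]$ exists because $n(\rho-1)d=\theta\rho(\rho-1)$ is even. It has $\theta\binom\rho2$ edges, so it has a design of index $1$. This design is the required code.

If $d<C$, write the sequence $1,\dots,n$ a total of $d$ times and cut it into blocks of length $\rho$. Then apply Lemma~\ref{lem:switch} with a single cell and $Z$ empty.
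\end{proof}

\section{Capacity of Large Systems}\label{sec:cap}

We now bound the rate of arbitrary FR codes, linear or not. A dense subgraph of the repair graph need not cause a large loss, since several of its edges may come from one packet. Moreover, nodes that share many packets make the repair graph sparser. Lemmas~\ref{lem:free} and~\ref{lem:multi} deal with these two effects. We use three known results.

\begin{theorem}\label{th:known}
For $r\ge2$ and $\varepsilon>0$ there are $\gamma,c>0$ such that the following hold for every graph $G$ on $N$ vertices, with $N$ sufficiently large.
\begin{enumerate}
\item[(i)] If $G$ has at least $(1-\frac1{r-1}+\varepsilon)N^2/2$ edges, then it has at least $\gamma N^r$ copies of $K_r$ \cite{ES}.
\item[(ii)] If $G$ has $\varepsilon N^2$ edge-disjoint copies of $K_r$, then it has at least $\gamma N^r$ copies of $K_r$ (the removal lemma \cite{RS,EFR}).
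\item[(iii)] If $G$ has at least $\varepsilon N^r$ copies of $K_r$, then it contains $K_r(\lfloor c\ln N\rfloor)$ \cite{Nik}.
\end{enumerate}
\end{theorem}

In the next three lemmas, $n$ is sufficiently large in terms of $\rho$ and the other fixed constants.

\begin{lemma}\label{lem:free}
Fix $r\ge2$. Let $G$ be any graph on the nodes of an FR code, in which a fraction $\gamma\ge n^{-1/5}$ of the $r$-sets are cliques. Then there is a free set $U$ of size $\lfloor n^{1/4}\rfloor$ in which at least a fraction $\gamma/2$ of the $r$-sets are cliques.
\end{lemma}
\begin{proof}
Choose $U$ uniformly at random. Since $\theta\le n^2$, the probability that it is not free is at most $\theta\binom\rho3(|U|/n)^3=O(n^{-1/4})\le\gamma/2$. The fraction of cliques in $U$ lies in $[0,1]$ and has mean $\gamma$. Free sets therefore contribute at least $\gamma/2$ to this mean.
\end{proof}

\begin{lemma}\label{lem:cliques}
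For fixed $r\ge2$ and $\gamma>0$ there is a $c>0$ such that, if the repair graph has at least $\gamma n^r$ copies of $K_r$, then $L(k)\ge t_r(k)$ for all $k\le c\ln n$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:free}, and then Theorem~\ref{th:known}(iii) inside $U$. For small $c$ we find $K_r(k)$ in $U$. It contains a $k$-set $S$ spanning at least $t_r(k)$ edges. Since $S$ is free, $\ell(S)=m(S)\ge t_r(k)$.
\end{proof}

\begin{lemma}\label{lem:multi}
For fixed $0<\eta\le1$ there is a $c>0$ such that, if $L(k)<\binom k2$ for some $2\le k\le c\ln n$, then
$$\sum_{\{u,v\}:\,m(u,v)\ge2}m(u,v)\le\eta\binom n2.$$
\end{lemma}
\begin{proof}
By monotonicity, $m(u,v)\le L(k)<k^2$ for all pairs. Let $G_h$ be the graph of pairs with $m(u,v)\ge h$, and let $p_h$ be its density. The sum in the statement is at most $2\binom n2\sum_{h\ge2}p_h$. If the conclusion fails, then $p_h\ge\eta/(2h^2)$ for some $2\le h\le k^2$. By Lemma~\ref{lem:free}, $G_h$ has density at least $p=\eta/(4h^2)$ on a free set $U$ of size $N=\lfloor n^{1/4}\rfloor$.

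Put $j=\lceil(k-1)/h\rceil\le k/2$. We count stars in $G_h[U]$ as in \cite{KST}. For large $n$ we have $p(N-1)-j\ge pN/2$, so convexity gives
$$\sum_{v\in U}\binom{\deg v}{j}\ge N\frac{(pN/2)^j}{j!}\ge N(p/2)^j\binom Nj.$$
Hence some $j$-set has at least $N(p/2)^j$ common neighbors in $G_h[U]$. Moreover,
$$j\ln\frac2p\le k\ln\frac8\eta+2\Big(\frac kh+1\Big)\ln h\le k\Big(\ln\frac8\eta+5\Big).$$
For small $c$, the number of common neighbors is thus at least $Nn^{-1/10}\ge k$. The $j$-set together with $k-j$ of them is a free $k$-set. Its loss is at least $hj(k-j)\ge\binom k2$, a contradiction.
\end{proof}

The converse below extends known extremal results. For linear codes it reduces to the Erd\H{o}s--Stone theorem when $\rho=2$, and to the theorem of Ruzsa and Szemer\'edi \cite{RS} when $\rho=k=3$. The related problem for multigraphs is studied in \cite{FK}.

\begin{theorem}\label{th:conv}
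Fix $r\ge\rho\ge2$ and $\varepsilon>0$. Suppose that
\begin{equation}\label{eq:low}
d\ge\begin{cases}\varepsilon n&\text{if }r=\rho,\\ d_{r-1}+\varepsilon n&\text{if }r>\rho.\end{cases}
\end{equation}
There are $c>0$ and $n_0$, depending only on $\rho,r,\varepsilon$, such that every FR code with $n\ge n_0$ has $R_{\mathcal C}(k)\le kd-t_r(k)$ for all $k\le c\ln n$.
\end{theorem}
\begin{proof}
We may assume that $k\ge2$ and $\varepsilon\le1$. Suppose that $L(k)<t_r(k)\le\binom k2$, and apply Lemma~\ref{lem:multi} with $\eta=\varepsilon/\rho$.

Let $r>\rho$. Since $m([n])=n(\rho-1)d/2$, the number of pairs with $m(u,v)=1$ is at least $(1-\frac1{r-1}+\frac\varepsilon2)n^2/2$. So Theorem~\ref{th:known}(i) applies to the repair graph.

Let $r=\rho$. There are at least $\eta n^2$ blocks, and at most $\eta n^2/2$ of them contain a pair with $m(u,v)\ge2$. The others are edge-disjoint copies of $K_\rho$ in the repair graph. So Theorem~\ref{th:known}(ii) applies.

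In both cases the repair graph has at least $\gamma n^r$ copies of $K_r$, for some $\gamma=\gamma(\rho,r,\varepsilon)>0$. This contradicts Lemma~\ref{lem:cliques}.
\end{proof}

Theorems~\ref{th:codes} and~\ref{th:conv} together give our main result.

\begin{theorem}[FR Capacity]\label{th:main}
For $r\ge\rho\ge2$ and $\varepsilon>0$ there are $c,C,n_0>0$ such that, if $n\ge n_0$ and $\rho\mid nd$, then
$$C_{FR}(k,\rho)=kd-t_r(k)\quad\text{for all }k\le c\ln n$$
in each of these cases:
\begin{enumerate}
\item[(a)] $r>\rho$ and $d_{r-1}+\varepsilon n\le d\le d_r-C$;
\item[(b)] $r=\rho$ and $\varepsilon n\le d\le n/(\rho+1)-C$;
\item[(c)] $r=\rho$, $\rho\mid n$ and $\varepsilon n\le d\le n/\rho$.
\end{enumerate}
A single universally good code attains the capacity for all these $k$.
\end{theorem}

\begin{corollary}\label{cor:formula}
Fix $\rho$, $k$ and $\varepsilon>0$, and let $(n,d)$ be admissible with $n$ sufficiently large. Suppose that $d\ge\varepsilon n$ and that $|d-d_j|\ge\varepsilon n$ for $\rho\le j<k$. If $\rho\nmid n$ and $k>\rho$, suppose also that $d\notin[\frac n{\rho+1}-\varepsilon n,\frac n\rho]$. Then \eqref{eq:main} holds.
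\end{corollary}
\begin{proof}
Let $r$ be as in \eqref{eq:main}. If $r<k$, use Theorem~\ref{th:main}. If $r\ge k$, then $t_r(k)=\binom k2$. In this case Theorem~\ref{th:exist} gives a code of the required rate, and Theorem~\ref{th:conv} with $\max\{\rho,k\}$ in place of $r$ gives the converse.
\end{proof}

We turn to the interval excluded when $\rho\nmid n$. Run Construction~\ref{con:part} with $r=\rho$ and $b=3$, dropping \eqref{eq:w}. In Step 4 we have $N\ge w-s_0\ge D$, so each row still consists of distinct nodes, although it may meet a cell more than once. The result is a linear code. Its repair graph is the union of a $\rho$-partite graph and a graph of maximum degree at most $\rho D$. Together with Theorem~\ref{th:conv}, this gives
\begin{equation}\label{eq:window}
t_\rho(k)\le kd-C_{FR}(k,\rho)\le t_\rho(k)+O_\rho(k)
\end{equation}
for large $n$, $\varepsilon n\le d\le n/\rho-C$ and $k\le c\ln n$.

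For $\rho=2$ we can find the exact value. The threshold $2n/5$, and the role of a complete bipartite graph with an added matching, come from the work of Cambie, de Joannis de Verclos and Kang \cite{CJK} on regular simple graphs. Here repeated edges must be allowed as well.

\begin{theorem}\label{th:odd}
Fix $k\ge2$ and $\varepsilon>0$. For sufficiently large odd $n$ and even $d$,
$$C_{FR}(k,2)=\begin{cases}kd-\lfloor k^2/4\rfloor,&\varepsilon n\le d\le 2n/5,\\ kd-\tau(k),&(\frac25+\varepsilon)n\le d<n/2.\end{cases}$$
\end{theorem}
\begin{proof}
The first case follows from Lemma~\ref{lem:c5} and Theorem~\ref{th:conv}. In the second case, Lemma~\ref{lem:match} gives the code. Suppose that $L(k)<\tau(k)$ for a sequence of codes with $n\to\infty$. Fix $1\le j\le k-1$ attaining the maximum in $\tau(k)$. Here $\ell(S)=m(S)$ for all $S$, and $m(u,v)<k^2$ for all pairs. We write $m(v,W)=\sum_{u\in W\setminus\{v\}}m(v,u)$ and use the following fact.

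$(*)$ Among any $10k$ subsets of $[n]$ of size at least $n/10$, some $k$ have at least $n/\binom{10k}k\ge k$ common elements.

This holds by convexity, since on average an element lies in at least $k$ of the sets.

\emph{Step 1: a partition of the nodes.} A bipartite graph with a matching added on one side is $3$-colorable, so $\tau(k)\le t_3(k)$. By Lemmas~\ref{lem:multi} and~\ref{lem:cliques}, repeated edges account for $o(n^2)$ blocks, and the repair graph has $o(n^3)$ triangles. By Theorem~\ref{th:known}(ii), deleting $o(n^2)$ blocks leaves a simple triangle-free graph. After deleting $o(n)$ nodes as well, all its degrees are $d-o(n)$.

A triangle-free graph whose minimum degree exceeds $2/5$ of its order is bipartite \cite{AES}. Call the sides $X_0$ and $Y_0$. As the degrees are nearly equal, both sides have size $n/2+o(n)$. So each node of $X_0$ is adjacent to all but at most $n/10$ nodes of $Y_0$, and vice versa.

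Extend $X_0,Y_0$ to a partition $X,Y$ of $[n]$ by placing a deleted node $v$ in $X$ if $m(v,Y_0)\ge m(v,X_0)$, and in $Y$ otherwise. Every $v\in X$ then has $m(v,Y_0)\ge d/2-o(n)$, and similarly for $Y$. Since $n$ is odd, we may assume that $|X|>|Y|$.

\emph{Step 2: few repeated edges at a node.} Suppose that $m(v,y)\ge2$ for $10k$ nodes $y\in Y_0$. By $(*)$, some $j$ of these have $k-j-1$ common neighbors in $X_0\setminus\{v\}$. Together with $v$, we get a $k$-set of loss at least $2j+j(k-j-1)\ge\tau(k)$, which is impossible. Hence every $v$ has at least $m(v,Y_0)-10k^3$ distinct neighbors in $Y_0$.

\emph{Step 3: bounded degrees inside $X$.} Call a pair in $X$ \emph{rich} if it has at least $n/10$ common neighbors in $Y_0$. A node $v\in X$ has fewer than $10k$ neighbors $u$ with $uv$ rich. Otherwise, by $(*)$, $v$ and $j-1$ of these neighbors would have $k-j$ common neighbors in $Y_0$. This would give a loss of at least $j-1+j(k-j)\ge\tau(k)$.

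By Step 2, each $v\in X$ has at least $n/5$ neighbors in $Y_0$. So $uv$ is rich for every $u\in X_0\setminus\{v\}$, and $m(v,X_0)=O(1)$. Thus $m(v,Y_0)=d-o(n)$, and by Step 2 again, $v$ has $d-o(n)$ neighbors in $Y_0$. As $2d-n/2>3n/10$, every pair in $X$ is rich. Therefore each node of $X$ has fewer than $10k$ neighbors in $X$.

\emph{Step 4: a matching inside $X$.} Summing degrees on the two sides gives $2m(X)-2m(Y)=d(|X|-|Y|)\ge d$. Degrees and multiplicities inside $X$ are bounded, so $X$ contains $10k$ disjoint edges. They are all rich. By $(*)$, the endpoints of some $k$ of them have $k$ common neighbors in $Y_0$. Choose $j$ of these endpoints spanning at least $\lfloor j/2\rfloor$ edges, and $k-j$ of the common neighbors. This $k$-set has loss at least $\tau(k)$, a contradiction.
\end{proof}

Finally, we consider larger $k$. In any FR code, the mean loss of a $k$-set is
$$\mu=kd-\theta\left(1-\binom{n-\rho}k\Big/\binom nk\right),$$
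which gives the averaging bound of \cite{ER}. Random placement, proposed for these systems in \cite{Paw}, nearly meets this bound even for the worst user.

\begin{lemma}\label{lem:large}
Whenever $\rho\mid nd$ and $1\le k\le n$,
$$\mu\le kd-C_{FR}(k,\rho)\le\Big(\sqrt\mu+\sqrt{\rho^3k\ln n}\Big)^2.$$
\end{lemma}
\begin{proof}
Only the second inequality needs proof. The number $h=\rho/\gcd(n,\rho)$ divides $d$. Write $1,\dots,n$ a total of $h$ times and cut the sequence into blocks of length $\rho$. Each block meets fewer than $\rho^2$ others, so this system splits into $\rho^2$ families of disjoint blocks. Let the code be the union of $d/h$ copies of the system, with the nodes of each copy permuted independently and uniformly.

Fix a $k$-set $S$ and $0<t\le\rho^{-3}$, and put $f_B=(|B\cap S|-1)^+$. Since $e^z\le1+z+z^2$ on $[0,1]$,
$$\mathbb E\,e^{\rho^2tf_B}\le\exp\big(\rho^2(t+\rho^3t^2)\,\mathbb Ef_B\big).$$
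The membership indicators of a uniform $k$-set are negatively associated \cite{JP}. In particular, for nonnegative increasing functions of disjoint sets of indicators, the mean of the product is at most the product of the means. We use this inside each family, H\"older's inequality across the $\rho^2$ families, and independence across the copies. This gives
$$\mathbb E\,e^{t\ell(S)}\le e^{(t+\rho^3t^2)\mu}.$$
Put $\Lambda=k\ln n$ and sum over the at most $e^\Lambda$ sets $S$. Some outcome has $L(k)\le\mu+\rho^3t\mu+\Lambda/t$. Now take $t=(\rho^3+\sqrt{\rho^3\mu/\Lambda})^{-1}$.
\end{proof}

Let $\pi=(\rho-1)d/(n-1)$. Since $\frac2\rho m(S)\le\ell(S)\le m(S)$, we have $\frac2\rho\pi\binom k2\le\mu\le\pi\binom k2$. Lemma~\ref{lem:large} therefore gives
$$kd-C_{FR}(k,\rho)=(1+o(1))\mu\quad\text{if }\frac{kd}{n\ln n}\to\infty.$$
It also shows that, for $d\le d_r-\varepsilon n$ and $k\ge C'\ln n$ with $n$ and $C'$ large, $kd-C_{FR}(k,\rho)<(1-\frac1r)\binom k2\le t_r(k)$. So the logarithmic range of $k$ in Theorem~\ref{th:main} is optimal up to a constant factor.

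\section{Conclusion and Open Problems}\label{sec:con}

For every repetition degree and all large systems, we showed that the counting conditions alone decide whether a universally good FR code exists. For repair degrees proportional to $n$, we expressed the FR capacity through Tur\'an numbers and gave codes that attain it. For fixed $k$, this covers all but $o(n)$ admissible repair degrees whenever $\rho\mid n$ or $\rho=2$.

Our results do not give the capacity for all parameters. For $\rho\ge3$, $\rho\nmid n$ and $n/(\rho+1)<d<n/\rho$, we have only \eqref{eq:window} when $k>\rho$. We also leave open the exact value for $d=o(n)$, in the short transitions at the points $d_r$, for $k>c\ln n$, and for $(\rho-1)d\ge n$. Finally, our thresholds on $n$ are large, especially where the removal lemma is used. It would be useful to know for which practical system sizes \eqref{eq:main} already holds.

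\end{document}
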